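\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sCop}{\operatorname{sCop}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Intermediate strong cop numbers]{Finitely presented groups with\\ intermediate strong cop number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong cop number is a quasi-isometry invariant that equals $1$ exactly for hyperbolic groups. Appenzeller and Klinge conjectured that it is infinite for all other finitely presented groups. We disprove this conjecture. For every $n\geq2$ we construct a torsion-free finitely presented group whose strong cop number lies between $n$ and $3n+1$. The groups are HNN extensions of infinitely presented small cancellation groups, in which the relators of each level imply those of the next. The upper bound comes from a general winning strategy for graphs that are built from subgraphs with sublinear overlaps.
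\end{abstract}

\maketitle

\section{Introduction}

Lee, Mart\'inez-Pedroza and Rodr\'iguez-Quinche \cite{LMR} attach two quasi-isometry invariants to a finitely generated group, the weak and the strong cop number. Each counts the cops needed to keep a much faster robber out of an arbitrarily large ball. They ask whether a group can have a value other than $1$ and $\infty$ \cite[Question K]{LMR}.

For the weak cop number the answer is known. It is $1$ for virtually free groups and $\infty$ for all others, by work of Esperet, Gahlawat and Giocanti \cite{EGG} in the finitely presented case and of Lehner \cite{Leh} in general. The strong cop number $\sCop$ equals $1$ if and only if the group is hyperbolic \cite{LMR,AK,EGG}. Appenzeller and Klinge showed that it is infinite for non-hyperbolic CAT(0) groups, solvable Baumslag-Solitar groups and several other classes. They conjectured that a finitely presented group only admits the values $1$ and $\infty$ \cite[Section 6]{AK}, so that the invariant would detect nothing beyond hyperbolicity. We show that this fails, and that infinitely many values occur.

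\begin{theoremA}[Theorem \ref{thm:main}]\label{thmA:main}
For every $n\geq2$ there is a torsion-free finitely presented group $G_n$ with
\[ n\leq\sCop(G_n)\leq 3n+1 .\]
\end{theoremA}

In particular, the strong half of \cite[Question K]{LMR} has a positive answer already among finitely presented groups. The upper bound rests on the following criterion. A \emph{small cancellation family} in a graph is a collection of subgraphs that accounts for all closed paths and whose overlaps are sublinear, see Definition \ref{def:family}.

\begin{theoremA}[Theorem \ref{thm:family}]\label{thmA:family}
Let $X$ be a connected locally finite graph with a small cancellation family. If $k$ cops win uniformly on the members of the family, then $\sCop(X)\leq k+1$.
\end{theoremA}

The main difficulty is to combine such a geometry with a finite presentation. Higman's embedding theorem \cite{Hig} does not do this: its proof passes through direct products, and a quasi-isometrically embedded plane already forces $\sCop=\infty$ \cite{EGG}. We keep only the idea of its last step, the rope trick. We build an infinite graph $Z$ with two labellings by the generators of a small cancellation group, and we make the two labels of every loop conjugate. A relator read along a loop in one labelling then implies the relator read in the other.

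To get by with finitely many conjugacy relations, each edge of $Z$ has to be tied to a lower level by a further relator, as in the Rips construction \cite{Rips}. These further relators must be derived as well. This is possible because our graphs have far more relator loops than edges, so each level can \emph{print} the relators needed for a larger next level. Kleene's recursion theorem closes the circle. This use of it is modelled on the self-simulating tilings of Durand, Romashchenko and Shen \cite{DRS}.

\medskip
\textbf{Outline.}
In Section \ref{sec:game} we recall the game and show how cops take over contracting sets one after another. Section \ref{sec:family} proves Theorem \ref{thmA:family}. We construct $Z$ in Section \ref{sec:graph} and the groups $G_n$ in Section \ref{sec:groups}. Section \ref{sec:cop} completes the proof of Theorem \ref{thmA:main}, and Section \ref{sec:questions} lists some open questions.

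\section{The strong cop number and contracting sets}\label{sec:game}

The game is played on a connected graph $X$. The cops choose their positions first, then the robber chooses his. In each \emph{stage}, every cop moves along a path of length at most $\sigma$, and then the robber moves along a path of length at most $\psi$. He is \emph{captured} if at any point he is within the \emph{reach} $\rho$ of a cop. The cops win if they capture him, or if from some time on he stays outside a prescribed ball $B$.

We say that \emph{$k$ cops win on $X$} if there is a $\sigma$ such that for every $\psi$ there is a $\rho$ with which they have a winning strategy for every ball $B$. The least such $k$ is $\sCop(X)$. It is invariant under quasi-isometries \cite[Corollary G]{LMR}. The cops win \emph{uniformly} on a class of graphs if $\sigma$ and $\rho(\psi)$ can be chosen independently of the graph. For instance, two cops win uniformly on cycles: one stands still and the other walks around.

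A subgraph is \emph{convex} if it contains all geodesics between its vertices. The next notion is the sublinear contraction of \cite{ACGH1}.

\begin{definition}
Let $\eta$ be a non-decreasing function with $\eta(d)/d\to0$. A non-empty set $Q$ of vertices is \emph{$\eta$-contracting} if the following holds. Whenever $d(x,y)\leq d(x,Q)/2$, and $x',y'\in Q$ are nearest points to $x,y$, we have $d(x',y')\leq\eta(d(x,Q))$.
\end{definition}

The proof below uses a virtual player who follows a nearest point projection. A similar device appears in \cite[Section 3]{EGG}.

\begin{proposition}\label{prop:exhaust}
Let $X$ be connected and locally finite, and let $F_1,F_2,\dots$ be convex subgraphs that cover its vertices. Suppose that all $F_j$ and all $Q_j=F_1\cup\dots\cup F_j$ are $\eta$-contracting for one function $\eta$, and that $k$ cops win uniformly on the $F_j$. Then $k+1$ cops win on $X$.
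\end{proposition}

\begin{proof}
Fix $\psi$, and let $Q$ be $\eta$-contracting. We observe the game at the ends of stages. We write $d_*$ for the current distance from the robber to $Q$, and \emph{nearest point} means a point of $Q$ that currently realises it.

Divide time into phases. A phase that starts with $d_*=d$ lasts $T=\max\{1,\floor{d/2\psi}\}$ stages, so $T\geq d/4\psi$. Its \emph{target} is a nearest point at its start. Throughout the phase, $d\leq 2d_*+2\psi$. Moreover, all nearest points stay within $\eta(d)$ of the target if $d\geq2\psi$, and within $6\psi$ otherwise. As $\eta$ is sublinear, there is an integer $c=c(\psi,\eta)\geq1$ such that, throughout a phase and the next one, the target is within $d_*/20\psi+c$ of all nearest points.

A \emph{follower} walks in each phase along a geodesic from the previous target to the present one. Speed $\psi'=c+1$ always suffices for this, and speed $1$ suffices in phases with $d\geq5\psi c$. A follower stays within $d_*/10\psi+2c$ of all nearest points.

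Let $\rho'$ be the reach that $k$ cops need on the $F_j$ against speed $\psi'$. Put $C=2c+\psi'+\rho'$ and $\rho=9\psi C$. Say that a cop \emph{covers} $Q$ if he is within $d_*/4\psi$ of a nearest point. As long as the robber is not captured, our choice of $\rho$ gives two facts. A cop within $d_*/10\psi+C$ of a nearest point covers $Q$. If a cop covers $Q$, then $d_*\geq7\psi C$. We deduce the following.

\smallskip
(a) \emph{A cop who covers $Q$ once can capture the robber or cover $Q$ at all sufficiently late times. In the second case the robber eventually stays out of $Q$.} Indeed, the cop starts a phase, reaches its target within $T$ stages, and then acts as a follower.

\smallskip
(b) \emph{For each $j$, $k$ cops can capture the robber, or keep him out of $B$ from some time on, or reach a moment at which one of them covers $F_j$.} To see this, let the cops walk to their starting positions in $F_j$ and play their winning strategy against a follower for $F_j$. By convexity, the follower is a legal robber of speed $\psi'$ in $F_j$. If they capture the follower, then at the end of that stage a cop is within $d_*/10\psi+C$ of a nearest point. Otherwise they eventually keep the follower out of a ball of their choice. Whenever the robber visits $B$, the follower lies in a fixed bounded set, and they choose a ball containing it.

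\smallskip
Now we proceed by induction on $j$. One cop keeps covering $Q_{j-1}$ by (a), while the other $k$ apply (b) to $F_j$. Unless the cops win at this step, there is a moment at which $Q_{j-1}$ and $F_j$ are both covered. A nearest point of the closer of these two sets is a nearest point of $Q_j$, so some cop covers $Q_j$. Since $B\subseteq Q_j$ for some $j$, the cops win.
\end{proof}

\section{Small cancellation families}\label{sec:family}

Throughout the paper we put $\eps(s)=s^{9/10}/1000$.

Let $\mathcal F$ be a family of connected subgraphs of $X$, called \emph{members}. A \emph{diagram} for a closed path in $X$ is a van Kampen diagram with a combinatorial map of its $1$-skeleton to $X$, whose boundary is sent to the given path. Each region is required to \emph{carry} a member that contains the image of its boundary.

\begin{definition}\label{def:family}
We call $\mathcal F$ a \emph{small cancellation family} if each member $F$ has a \emph{rank} in $\{1,2\}$ and a \emph{scale} $s_F(x)\geq0$ at each of its vertices $x$, such that the following hold.
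\begin{itemize}
\item[(S1)] Every closed path in $X$ has a diagram.
\item[(S2)] If a closed path in $F$ is shorter than $s_F(x)$ for one of its vertices $x$, then it has a diagram using only members of smaller rank. For rank $1$ this means a diagram without regions.
\item[(S3)] If $F\not\subseteq F'$ and $x,y$ are joined by a path in $F\cap F'$, then they are joined by such a path of length at most $\eps(s_F(x))$.
\item[(S4)] For each $x$ and $s$, only finitely many members $F\ni x$ have $s_F(x)\leq s$.
\end{itemize}
\end{definition}

Members may be infinite, and one member may contain another. The diagram arguments below follow the pattern of graphical small cancellation theory \cite{Oll,Gru}, and we use Strebel's curvature count \cite{Str}. Lemma \ref{lem:contract} is close in spirit to the description of contracting geodesics in \cite{ACGH2}.

\subsection{Thin polygons}

A diagram is \emph{minimal} if, for its boundary path, it lexicographically minimises the number of regions of rank $2$, the number of regions, and the number of edges. An \emph{arc} is a maximal path whose inner vertices have degree two.

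Let $\Pi$ be a region of a minimal diagram, carrying $F$. By (S2), we have $|\partial\Pi|\geq s_F(x)$ for all $x$ on $\partial\Pi$. No edge has $\Pi$ on both sides, since we could delete this edge and the enclosed subdiagram at its end. No neighbouring region carries a member that contains $F$ or lies in $F$, since we could merge the two regions. Hence, by (S3), every interior arc of $\Pi$ has length at most $\eps(|\partial\Pi|)\leq|\partial\Pi|/1000$. Otherwise we could shorten it.

\begin{lemma}\label{lem:thin}
Let the boundary of a minimal diagram be divided into at most $7$ sides, each embedded in the diagram. Suppose that every subpath of a side that lies on the boundary of a region $\Pi$ has length at most $|\partial\Pi|/2$. Then the boundary of each region is a concatenation of at most $28$ paths, each an interior arc or a subpath of a side.
\end{lemma}

\begin{proof}
Consider a maximal disc in the diagram. Each cut vertex on its boundary cuts off a closed subpath, which contains a corner because the sides are embedded. So the boundary of the disc also consists of at most $7$ subpaths of sides. We may assume that the disc has at least two regions. If $\Pi$ has $i(\Pi)$ interior and $e(\Pi)$ exterior arcs in the disc, Euler's formula gives
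\[ \sum_\Pi\bigl(6-i(\Pi)-2e(\Pi)\bigr)\geq6 .\]
If $e\geq2$, then $i\geq2$ and the summand is not positive. If $e=0$, or if $e=1$ and the exterior arc lies in one side, then $i\geq500$. At most $7$ regions remain, and each contributes at most $3$. So every summand is at least $-15$, and every region has at most $21$ arcs. Cutting these at the corners gives at most $28$ paths.
\end{proof}

Geodesic sides satisfy the hypothesis of the lemma. In fact, all subpaths of a geodesic side on $\partial\Pi$ together have length at most $|\partial\Pi|/2$, as they lie between two vertices of $\partial\Pi$.

\begin{lemma}\label{lem:convex}
Every member is convex.
\end{lemma}

\begin{proof}
Let $\gamma$ be a geodesic with endpoints in $F_0$. Choose a path $\alpha$ in $F_0$ and a diagram for $\gamma\alpha^{-1}$ that is minimal over all such choices. Then $\alpha$ is embedded in the diagram. No region with an edge on $\alpha$ carries a member contained in $F_0$, since we could push $\alpha$ across it. By (S3) and minimality, subpaths of $\alpha$ on a region $\Pi$ have length at most $\eps(|\partial\Pi|)$. Lemma \ref{lem:thin} now gives $|\partial\Pi|\leq(\frac12+\frac{28}{1000})|\partial\Pi|$ for every region. So there are no regions, and $\gamma=\alpha$.
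\end{proof}

\subsection{Contracting unions of members}

Given a set $P$ of vertices, we call $F$ \emph{$P$-heavy} if there are $x,y\in P\cap F$ with $d(x,y)>\eps(s_F(x))$.

\begin{lemma}\label{lem:contract}
Let $P$ contain a vertex $o$ and all geodesics from $o$ to vertices of $P$. Let $\mathcal A$ be a set of members that meet $P$, including all $P$-heavy ones. Then $Q=P\cup\bigcup\mathcal A$ is $\eta$-contracting for $\eta(d)=168\,\eps(4d)$. In particular, every member is $\eta$-contracting.
\end{lemma}

\begin{proof}
Let $d=d(x,Q)>0$ and $d(x,y)\leq d/2$, and let $x',y'$ be nearest points. Let $\gamma$ be a concatenation of geodesics $[y',y]$, $[y,x]$, $[x,x']$. It has length at most $3d$, and none of its edges has both ends in $Q$.

Let $\alpha$ run from $x'$ to $P$ inside a member of $\mathcal A$, then to $o$ and back out inside $P$, and then to $y'$ inside a member of $\mathcal A$. By Lemma \ref{lem:convex} we can take $\alpha$ to consist of four geodesics in $Q$, some possibly trivial. Take a minimal diagram for $\gamma\alpha$.

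Call a region \emph{inner} if its member lies in a member of $\mathcal A$, and \emph{outer} otherwise. Let $\Pi$ be outer. A subpath of $\partial\Pi$ on one of the four sides of $\alpha$ has length at most $\eps(|\partial\Pi|)$. For the two sides in $P$ this holds because the member of $\Pi$ is not heavy, and for the other two it follows from (S3). By Lemma \ref{lem:thin}, the part of $\partial\Pi$ outside $\gamma$ has length at most $28\,\eps(|\partial\Pi|)$. Hence $|\partial\Pi|\leq4d$, and $\Pi$ has edges on at least two of the three sides of $\gamma$.

Let $E$ be the connected component containing $\alpha$ in the union of $\alpha$ and the closed inner regions. For two given sides of $\gamma$, at most two outer regions have edges on both sides and on $E$. Three such regions would give a planar embedding of $K_{3,3}$. So at most $6$ outer regions have an edge in $E$. Modulo $2$ we have
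\[ \alpha+\sum_{\Pi\subseteq E}\partial\Pi=\gamma+\sum_{\Pi\not\subseteq E}\partial\Pi .\]
This chain contains a path from $x'$ to $y'$. By the left side, its edges lie in $E$, and hence not on $\gamma$. By the right side, they lie on outer regions. So $d(x',y')\leq6\cdot28\,\eps(4d)$.

For the last statement, take $o\in F$, $P=\{o\}$ and $\mathcal A=\{F\}$.
\end{proof}

\begin{theorem}\label{thm:family}
Let $X$ be a connected locally finite graph with a small cancellation family. If $k$ cops win uniformly on the members, then $k+1$ cops win on $X$.
\end{theorem}

\begin{proof}
List the vertices $o=v_0,v_1,\dots$ in order of their distance from $o$, and put $P_j=\{v_0,\dots,v_j\}$. By (S4), only finitely many members are $P_{j+1}$-heavy. Each contains two vertices of $P_{j+1}$, so it meets $P_j$. Starting from $\{o\}$, add for $j=0,1,\dots$ first the $P_{j+1}$-heavy members, one at a time, and then the vertex $v_{j+1}$. Every set obtained along the way satisfies the hypothesis of Lemma \ref{lem:contract}. So Proposition \ref{prop:exhaust} applies.
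\end{proof}

\section{A graph that prints its own relators}\label{sec:graph}

The construction has \emph{levels} $i\geq i_0$, where $i_0$ is sufficiently large. At level $i$ we use the parameters
\[ g=\floor{i^{1/2}},\quad m=\floor{i^{1/4}},\quad b=i-2mg,\quad K=2m,\quad \ell=2i^2,\quad L=K\ell+4 .\]
We add the index $i$ when needed. Constants in $O(\cdot)$ do not depend on $i$.

\subsection{Words and necklaces}

The finite alphabet $S$ consists of $0$, $1$, a blank, five \emph{special} letters, and a pair of brackets for each of four \emph{kinds}: cube, row, up and down.

A \emph{round} of level $i$ depends on a kind, a \emph{side} $a\in\{1,2\}$, a number $1\leq r\leq K$, a binary string $\tau$ of length at most $b$ called its \emph{tag}, and a tuple $\beta=(\beta_1,\beta_1',\dots,\beta_m,\beta_m')$ of \emph{blocks} in $\{0,1\}^g$. We say that $\beta_c$ and $\beta'_c$ have \emph{colour} $c$. The round consists of the fields
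\[ \tau,\quad P_1,\ \dots,\ P_m,\quad \tau,\quad 0^f,\quad\tau ,\]
with a \emph{stamp} at both ends and between any two consecutive fields. The tag is padded with blanks to length $b$, and
\[ P_c=\beta_c\beta_c'\beta_c'\ \text{ for odd } r,\qquad P_c=\beta_c'\beta_c\beta_c\ \text{ for even } r.\]
A stamp is a binary string enclosed in the brackets of the given kind. It records $i$, $a$, $r$ and its place in the round. All stamps of level $i$ have the same length, which is $O(\log i)$. The \emph{filler} $0^f$ brings the length of the round to $\ell$, so $f\geq i^2$.

We use two types of cyclic words. Both consist of rounds $1,\dots,K$ with common blocks and a common side, followed by a short ending.
\begin{itemize}
\item For $2g\leq|\tau|\leq b$, the \emph{cube word} $C(\tau,\beta)$ has rounds of kind cube, side $1$ and tag $\tau$, and the ending $0000$. It is a \emph{seed} if $|\tau|=2g$.
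\item In a word of \emph{face type}, round $1$ has kind down and round $K$ has kind up. The other rounds have kind row, and their tags are alternately the two halves of a string of length $b$. The ending is a reduced word $s\,x\,s'\,0$, where $s,s'$ are special letters and $x$ has length $1$ or $2$.
\end{itemize}

Fix such a word and a colour $c$, and let the two blocks of colour $c$ vary. Cutting after the first block of each field $P_c$ divides the cyclic word into $K$ \emph{links}. Each link involves only one of the two varying blocks, which it spells twice at its beginning and once at its end.

The associated \emph{necklace of colour $c$} is the following labelled graph. Take $K$ vertices in cyclic order. Join consecutive ones by $2^g$ paths that spell the versions of the corresponding link. Then fold these paths along their common initial and terminal segments. The graph branches only inside the fields $P_c$, where it consists of binary trees. The unbranched \emph{middle} of a link spells its own block, all blocks of the other colours, and the tags of two consecutive rounds. We spread the ending over four edges, so the underlying graph is the same for all words. The $2^{2g}$ closed paths that spell the original words are the \emph{polygons} of the necklace.

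\subsection{The graphs $\Gamma_i$}

The graph $\Gamma_i$ has two labellings $\lambda_1,\lambda_2$. Each assigns a reduced word of length $1$ or $2$ to every oriented edge. The graph is the disjoint union of the following \emph{parts}. In each item that involves necklaces, we take one necklace for every value of the blocks of the other colours.

\begin{itemize}
\item \emph{Doubling necklaces.} Let $2g\leq|\tau|<b$ and $j\in\{0,1\}$, and let the colour $c\in\{1,2,3,4\}$ encode the pair $(|\tau|\bmod2,\,j)$. On the polygons, $\lambda_2$ reads $C(\tau,\beta)$ and $\lambda_1$ reads $C(\tau j,\beta)$.
\item \emph{Printing necklaces.} Let $|\tau|=b$ and $c>4$. On the polygons, $\lambda_2$ reads $C(\tau,\beta)$, and $\lambda_1$ reads a word of face type with blocks $\beta$ and side $a\equiv c\bmod2$. These words are specified in Proposition \ref{prop:print}, where we also delete some edges.
\item \emph{Seed cycles.} For each seed of level $i+1$, take a cycle with $L_i$ edges on which $\lambda_1$ reads this seed and $\lambda_2$ reads $C(0^{2g},0)$. Under $\lambda_1$, the first $L_{i+1}-L_i$ edges receive two letters.
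\item \emph{Rows.} For each $\beta$, take $K-2$ vertices in cyclic order. Join consecutive ones by paths that spell the row rounds $r=2,\dots,K-1$ with blocks $\beta$ and all possible half tags, and fold as before. The labelling $\lambda_a$ uses side $a$. The vertex between rounds $K-1$ and $2$ is the \emph{foot} of the row.
\end{itemize}

Note that for given $\tau$, $c$ and blocks of the other colours, the words $C(\tau,\cdot)$ appear on at most one necklace of colour $c$, and in only one labelling. Vertices of $\Gamma_i$ have degree at most $4$. The parity of the position along the cycle divides them into \emph{even} and \emph{odd} vertices, and every edge joins an even to an odd one.

We encode a vertex or edge of $\Gamma_i$ by a pair $(h,z)$. The \emph{header} $h$ has $O(\log i)$ bits and records the type of part, the colour, the length of the tag and the position along the cycle. The binary string $z$ lists the blocks and the tag that specify the part. For a seed cycle these are those of the seed of level $i+1$. The string ends with those bits of the varying block or half tag that the vertex or edge determines. Apart from deleted edges, every string of the length prescribed by $h$ occurs. Inspecting the four types gives
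\begin{equation}\label{eq:gain}
|z|\leq i-g ,
\end{equation}
and shows that the first $2mg$ bits of $z$ are constant on each part. The saving of $g$ bits in \eqref{eq:gain} is what makes the construction possible.

\subsection{Verticals and faces}

For a vertex or edge $(h,z)$ of $\Gamma_{i+1}$, write $z=\beta z^\circ$. Here $\beta$ consists of the first $2m_ig_i$ bits, regarded as blocks of level $i$. Then $\beta$ is constant on each part, and \eqref{eq:gain} gives
\begin{equation}\label{eq:room}
|z^\circ|\leq b_i+1-g_i .
\end{equation}
The \emph{name} of a vertex is the string $hz^\circ$. It is short enough to be a tag of level $i$.

For a vertex $u$ of $\Gamma_{i+1}$, let $s_a(u)$ be the first special letter that does not occur, with either sign, next to $u$ in the $\lambda_a$-label of an edge at $u$. We join $u$ to the foot of the row $\beta$ in $\Gamma_i$ by a path, the \emph{vertical} of $u$. Its rounds have level $i$, side $a$, blocks $\beta$, and the name of $u$ as their tag.
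\begin{itemize}
\item If $u$ is odd, the vertical runs from the foot to $u$. Its $\lambda_a$-label is the up round followed by $s_a(u)$.
\item If $u$ is even, it runs from $u$ to the foot. Its $\lambda_a$-label is $s_a(u)\,0$ followed by the down round.
\end{itemize}
We fold verticals with a common foot along their common segments at the foot. The folds are the same for both labellings and end inside the nearest tag field. The \emph{middle} of a round in a row or a vertical is the stretch from $P_1$ to the filler. It is not affected by folding, and its label determines its location and the side.

Let $Z$ be the union of the graphs $\Gamma_i$ for $i\geq i_0$ and the verticals between them. When discussing one labelling, we subdivide the edges that have two letters. By the choice of the special letters, both labellings are immersions: reduced paths have reduced labels.

We will assign to each edge $e$ of $\Gamma_{i+1}$ a string $\tau(e)$ of length $b_i$. Let $u$ and $v$ be the even and the odd end of $e$. The \emph{face} of $e$ is the closed path that descends the vertical of $u$, goes around the row using the halves of $\tau(e)$ as tags, climbs the vertical of $v$, and returns along $e$. Its $\lambda_a$-label is a cyclic word $F_a(e)$ of face type and level $i$, with ending
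\[ \omega_a(e)=s_a(v)\,\lambda_a(e)\,s_a(u)\,0 .\]

\subsection{The fixed point}

\begin{proposition}\label{prop:print}
For large $i_0$ one can choose the printing necklaces, the strings $\tau(e)$ and colours $c_a(e)$ at all levels so that the following hold.
\begin{itemize}
\item[(P1)] Each printing necklace is either \emph{intact}, or \emph{broken}, meaning that an edge is deleted from each of its filler fields.
\item[(P2)] Each $F_a(e)$ is the $\lambda_1$-label of a polygon in an intact printing necklace with tag $\tau(e)$ and colour $c_a(e)$. All polygons of intact printing necklaces arise in this way.
\item[(P3)] The string $\tau(e)$ and the blocks of $e$ determine $e$. Distinct edges with a common vertex have different colours $c_a$.
\end{itemize}
\end{proposition}

\begin{proof}
An \emph{edge program} is an algorithm with input $(i,h)$ and oracle access to the bits of $z$. It decides whether $(h,z)$ is an edge of $\Gamma_i$, and if so it outputs both labels. We first define the graphs in terms of the text of an arbitrary oracle program $A$. Afterwards we choose $A$ to be an edge program for them.

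Give each edge a \emph{class} $\kappa\in\{0,1,2,3\}$. It records the parity of the position of the edge and, if the edge lies in one of the folded binary trees, the bit that it spells. Distinct edges at a vertex have different classes.

Let $A^+$ be the following program, with input $(i,h)$ and oracle $z$. It runs $A$ at level $i+1$ on $e=(h,z)$ and on the at most six possible edges adjacent to $e$, whose strings arise from $z$ by inserting, deleting or changing boundedly many bits. It rejects if $e$ is not an edge. Otherwise it computes $\kappa$, $\omega_1(e)$ and $\omega_2(e)$. Finally, for $a=1,2$ it outputs the least colour $c_a>4$ of level $i$ such that $c_a\equiv2\kappa+a\bmod8$ and none of the queried positions of $z=\beta z^\circ$ lies in the two blocks of colour $c_a$.

A \emph{certificate} is the space-time table, of side length $\floor{i^{1/10}}$, of a fixed universal one-tape Turing machine running $A^+$. The oracle is replaced by a list of answers in the input, and the machine rejects unless it uses this list exactly. The last row shows $\omega_1,\omega_2,c_1,c_2$ and the queried positions in fixed places. A certificate has $O(i^{1/5})$ bits. By \eqref{eq:room}, a tag of length $b$ therefore has room for $z^\circ$, padded with zeros, followed by a certificate.

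Now consider a printing necklace with tag $\tau$ and colour $c\equiv a\bmod2$. Interpret $\tau$ in this format and read off $h$, $z^\circ$ and $\omega_a$. Use fixed admissible defaults if $h$ or $\omega_a$ is ill-formed. The data $h$ and $z^\circ$ give the names of the two ends of the alleged edge. Together with $\tau$ and $\omega_a$ they define the word of face type that $\lambda_1$ reads. We impose three requirements.
\begin{enumerate}
\item The table starts with a well-formed input for $A^+$ at level $i$, obeys the transition rule, and accepts with $c_a=c$.
\item The padding consists of zeros.
\item For each $k$ and each position $p$ outside the blocks of colour $c$: if the $k$-th query is $p$, then the $k$-th answer is the $p$-th bit of $\beta z^\circ$.
\end{enumerate}
Write these as a list of at most $i^2$ conditions, each depending on $O(\log i)$ bits of $\tau$ and of the blocks of the other colours. If the $j$-th condition fails, delete the $j$-th edge of every filler field. This gives (P1).

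We have now defined all $\Gamma_i$ from the text of $A$. The existence of an edge depends on at most one condition. Each letter of its labels is either given by the header or found by reading $O(\log i)$ bits of $z$. So these graphs have an edge program, obtained effectively from the text of $A$, that runs in time polynomial in $\log i$. This program consults the text of $A$ in (1), but it never runs $A$. By Kleene's recursion theorem we can choose $A$ to be this very program: it first prints its own text, at constant cost, and then proceeds as described.

For this $A$, the program $A^+$ also runs in time polynomial in $\log i$. For large $i$ its computation fits into the table, and it makes so few queries that the colours $c_1,c_2\leq m$ exist. Let $\tau(e)$ consist of $z^\circ$, the padding and the certificate of the true run on $e$. Let $c_a(e)$ be the output of this run. Then (P3) holds, and the necklace with tag $\tau(e)$, colour $c_a(e)$ and the remaining blocks of $e$ is intact and spells $F_a(e)$.

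Conversely, suppose that a printing necklace is intact. By (1), its table is an accepting run that never queries the blocks of colour $c$. By (3), it is the true run on $(h,\beta z^\circ)$, whatever these two blocks are. So for each of their values, $e=(h,\beta z^\circ)$ is an edge with $\tau(e)=\tau$ and $c_a(e)=c$. This proves (P2).
\end{proof}

The \emph{relators} of level $i$ are the cube words of level $i$ and the words $F_a(e)$ for edges $e$ of $\Gamma_{i+1}$. They have length $L_i$ or $L_i+1$. The \emph{cells} of $Z$ are the faces, the seed cycles and the polygons of intact necklaces, where doubling necklaces count as intact. Both labels of every cell are relators.

\section{The groups $G_n$}\label{sec:groups}

\subsection{Overlaps}

The \emph{$i$-th floor} of $Z$ is the union of the rows of $\Gamma_i$ and the verticals that stand on them. A vertex has \emph{level} $i$ if it lies in $\Gamma_i$ or inside such a vertical. A \emph{carrier} is a necklace, a seed cycle or a floor. The \emph{sort} of a stamp consists of its level, its side, and the information whether its kind is cube. Under a fixed labelling, all stamps in a carrier have the same sort. We use two observations.

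\begin{itemize}
\item[(O1)] A stamp or its inverse can be read along a path only where it was placed. Indeed, stamps are bracketed, and a path that leaves a stamp half way must read a special letter. A reduced path that reads no stamp has length $O(\ell_i)$, where $i$ is the level of any of its vertices.
\item[(O2)] If two consecutive stamps on a reduced path lie in different carriers, then the path passes the top of a vertical. The two stamps then have different levels, and the one of lower level is the top stamp of that vertical.
\end{itemize}

\begin{lemma}\label{lem:pieces}
Let $w$ be a subword of length at least $10\ell_i$ of a cyclic relator of level $i$. Then $w$ determines this relator and its position in it. Every path in $Z$ that reads $w$ under $\lambda_a$ runs along a cell whose $\lambda_a$-label is this relator.
\end{lemma}

\begin{proof}
The word $w$ contains three adjacent rounds, all of kind cube or all of kind row. Two adjacent rounds of this form determine the relator and the position, by (P3) in the second case.

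By (O2), a path that reads these three rounds does so in one carrier. If the carrier is a floor, the path lies in a row and runs along the face of the edge determined by the rounds. If it is a necklace, then it is intact because the path crosses a filler, and the path runs along the polygon given by the blocks that it spells. The label of this polygon, or of a seed cycle containing the path, is a relator that contains the three rounds. So it is the given relator. As $\lambda_a$ is an immersion, the rest of $w$ follows the same cell.
\end{proof}

\begin{lemma}\label{lem:overlap}
Suppose that a reduced word $w$ is read along a path $p$ under $\lambda_a$ and along a path $p'$ under $\lambda_{a'}$, where $(p,a)\neq(p',a')$. Let $i$ be the level of a vertex of $p$. Then $w=w_1w_2w_3$, where $w_1$ and $w_3$ have length $O(\ell_i)$, and $w_2^{\pm1}$ is a subword of a power of a relator of length $O(L_i)$.
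\end{lemma}

\begin{proof}
Since the labellings are immersions, no subword of $w$ can determine both its location and the labelling.

Suppose that two consecutive stamps of $w$ have different sorts. By (O2), both paths pass the top of a vertical there, and they descend it in the same direction of $w$. If they crossed its middle, this would determine the location and the labelling. So $w$ ends before that. Using (O1), we may therefore remove $O(\ell_i)$ letters from both ends and assume that $w$ starts and ends with a stamp and that all its stamps have one sort. Their level differs from $i$ by a bounded amount. Each path now has all its stamps in one carrier. If this carrier is not a floor, the path stays inside it.

The components of a broken necklace are trees of diameter $O(\ell_i)$, and a path in a seed cycle reads a subword of a power of a relator or its inverse. So we may assume that $w$ is longer than a large multiple of $\ell_i$, and that both carriers are floors or intact necklaces. They are not both floors, since $w$ would cross the middle of a round, which determines the location and the labelling. By symmetry, let $p$ lie in a necklace of colour $c$.

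Suppose that $p'$ also lies in a necklace of colour $c$. Then both paths cross the middle of a link. It spells the block of the link, the blocks of all other colours, and the tags of two consecutive rounds. For cube words this determines the necklace and the labelling. For words of face type, the tags give either $\tau(e)$ or the name of an end of $e$. Fixing the blocks of colour $c$ arbitrarily, we see from (P2) and (P3) that the colour then determines $e$, and hence the necklace. In both cases the location is determined as well, a contradiction.

So $p'$ lies in a necklace of another colour, or has its stamps in a floor. There, every field $P_c$ met by $p'$ is unbranched, apart from the special letters at the tops of verticals, and spells the same blocks $\beta_c,\beta_c'$. In a floor this uses that $\beta$ is constant on each part of the next level. Hence $p$ never turns back inside a field $P_c$, and it spells the same two blocks in each of them. So $p$ runs around a single polygon.
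\end{proof}

\subsection{The presentation}

Fix $n\geq2$. Let $S_3,\dots,S_n$ be disjoint copies of $S$. For $a\geq3$, let $\lambda_a$ be the labelling $\lambda_1$ written in the alphabet $S_a$. Let $H$ be generated by $S\sqcup S_3\sqcup\dots\sqcup S_n$, subject to all relators of all levels, written in each of these alphabets. By Lemma \ref{lem:pieces}, this is a $C'(1/6)$ presentation without proper powers. We use the following standard facts \cite[Chapter V]{LS}. The group $H$ is torsion-free, and relator cycles embed in its Cayley graph. Moreover, by Dehn's lemma, a non-empty reduced word that is trivial in $H$ contains more than half of a cyclic relator or of its inverse.

Each component of $\Gamma_{i+1}$ is attached to a single row of $\Gamma_i$. So $Z$ has finitely many components $Z_\nu$, each containing exactly one component of $\Gamma_{i_0}$. Choose a base vertex $o_\nu$ in the latter. Let $N_\nu$ be the quotient of $\pi_1(Z_\nu,o_\nu)$ by the cells, and let $\widetilde Z_\nu$ be the corresponding cover.

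\begin{lemma}\label{lem:embed}
Each $\lambda_a$ embeds $\widetilde Z_\nu$ in the Cayley graph of $H$, and hence embeds $N_\nu$ in $H$.
\end{lemma}

\begin{proof}
The map is defined because cells are labelled by relators. Suppose that some path in $\widetilde Z_\nu$ has distinct endpoints and a label that is trivial in $H$, and take a shortest one. By Dehn's lemma and Lemma \ref{lem:pieces}, it runs along more than half of a cell. Going around the other way gives a shorter such path.
\end{proof}

We can therefore form the multiple HNN extension
\[ G_n=\bigl\langle\, H,\ t_{\nu,a}\ \bigm|\ t_{\nu,a}^{-1}\,\lambda_1(q)\,t_{\nu,a}=\lambda_a(q)\ \text{ for } q\in N_\nu,\ 2\leq a\leq n\,\bigr\rangle .\]
It is torsion-free because $H$ is.

\begin{proposition}\label{prop:fp}
The group $G_n$ is finitely presented.
\end{proposition}

\begin{proof}
Let $G'$ have the same generators and the following finitely many relations. We keep the seeds of level $i_0$ in all alphabets. We also keep the HNN relations for a finite generating set of the fundamental group of each component of $\Gamma_{i_0}$.

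Let $Z_{\leq i}$ be the union of $\Gamma_{i_0},\dots,\Gamma_i$ and the verticals between them. We show by induction that the seeds of level $i$ are trivial in $G'$, and that the HNN relations hold in $G'$ for all based loops in $Z_{\leq i}$.

Assume this for $i$. Then the $n$ labels of any cell in $\Gamma_i$ are conjugate in $G'$. Using the doubling necklaces and induction on $|\tau|$, all cube words of level $i$ are trivial. The seed cycles show that the seeds of level $i+1$ are trivial. By (P2), the printing necklaces show that all words $F_a(e)$ of level $i$ are trivial. Each of these conclusions holds in all alphabets.

So all $n$ labels of the face of each edge of $\Gamma_{i+1}$ are trivial in $G'$. Every based loop in $Z_{\leq i+1}$ can be pushed across these faces into $Z_{\leq i}$, so it satisfies the HNN relations too. This completes the induction, and along the way we have derived all defining relations of $G_n$.
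\end{proof}

\section{The strong cop number of $G_n$}\label{sec:cop}

Let $X$ be the Cayley graph of $G_n$, with every edge labelled by a stable letter subdivided into $2M$ edges, for a large constant $M$. We call these subdivided edges \emph{bridges}. The graph $X$ is quasi-isometric to $G_n$.

Take $n$ copies of $\widetilde Z_\nu$, labelled by $\lambda_1,\dots,\lambda_n$, and call them \emph{pages}. Join each lift of $o_\nu$ in the first page to the corresponding vertex of the $a$-th page by a bridge $t_{\nu,a}$. By Lemma \ref{lem:embed} and Britton's lemma, the resulting labelled graph embeds in $X$. Its translates are the \emph{books}. Every bridge lies in exactly one book.

\subsection{The upper bound}

\begin{lemma}\label{lem:books}
For large $M$, the relator cycles and the books form a small cancellation family in $X$. The cells form a small cancellation family in the first page of any book.
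\end{lemma}

\begin{proof}
Relator cycles get rank $1$, and their scale is their length. A book $F$ gets rank $2$, and $s_F(x)$ is the distance in $F$ from $x$ to the nearest midpoint of a bridge. A path from a vertex $x$ of level $i$ to a bridge crosses a filler in every lower floor, so
\begin{equation}\label{eq:depth}
s_F(x)\geq M+\sum_{i_0\leq j<i}j^2 .
\end{equation}

Axiom (S1) follows from the presentation, and (S4) is clear. A closed path in a book $F$ that is shorter than the scale at one of its vertices avoids the midpoints of the bridges. It therefore retracts into a page, where it is filled by cells. This gives (S2).

For (S3), consider a reduced path in $F\cap F'$, where $F\not\subseteq F'$. If $F$ is a relator cycle of level $i$, then by Lemma \ref{lem:pieces} the path is shorter than $10\ell_i=20i^2$. This is at most $\eps(L_i)$ for $i\geq i_0$, since $L_i$ has order $i^{9/4}$.

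Now let $F$ be a book, and let the path be non-trivial and start at a vertex of level $i$. It meets no bridge except at the ends of that bridge. Suppose that $F'$ is a relator cycle. By (O1), either the path has length $O(\ell_i)$, or it reads a stamp showing that $|F'|=O(L_i)$. Suppose next that $F'$ is another book. Then the path is read at two different locations or under two different labellings, so Lemma \ref{lem:overlap} applies. We can then delete the full turns around the relator. In all cases the endpoints are joined in $F\cap F'$ by a path of length $O(L_i)=O(i^{9/4})$. The right side of \eqref{eq:depth} has order $i^3$, so (S3) holds for all $i$ once $M$ is large.

In a page, (S1) holds by the definition of $\widetilde Z_\nu$, and the other axioms have just been checked.
\end{proof}

Let $F$ be a book with first page $Y$. Since all edge labels have length $1$ or $2$, the identifications between the pages give $2$-Lipschitz maps $j_a$ from $Y$ to the $a$-th page. They also give a $2$-Lipschitz \emph{folding map} $f\colon F\to Y$ that collapses the bridges. Every vertex $x$ of $F$ is within bounded distance of one of the points $j_a(f(x))$.

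\begin{proposition}\label{prop:upper}
We have $\sCop(G_n)\leq3n+1$.
\end{proposition}

\begin{proof}
Two cops win uniformly on cycles. By Lemma \ref{lem:books} and Theorem \ref{thm:family}, three cops win on $Y$.

In the book $F$, let three virtual cops play on $Y$ against the image of the robber under $f$, and place $3n$ real cops at their images under $j_1,\dots,j_n$. If the virtual cops capture the image, a real cop is within bounded distance of the robber and captures him, provided the reach is large enough. If they eventually keep the image out of a ball containing $f(B)$, then the robber eventually avoids $B$. So $3n$ cops win on $F$.

There are only finitely many books up to isomorphism. Hence $3n$ cops win uniformly on all members of the family in $X$, and we apply Theorem \ref{thm:family} once more.
\end{proof}

\subsection{The lower bound}

The robber plays on a thickened complete bipartite graph. The strategy combines the use of minors in \cite{EGG} with the meta-stages of \cite{AK}.

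\begin{lemma}\label{lem:grid}
There is a constant $C$ such that, for arbitrarily large $\delta$, the graph $X$ contains finite connected subgraphs $A_1,\dots,A_n$ and $B_1,\dots,B_n$ with the following properties. Each has intrinsic diameter at most $C\delta$, and every $A_a$ meets every $B_j$. Distinct $A_a$ are at distance at least $\delta$, and so are distinct $B_j$.
\end{lemma}

\begin{proof}
In a row of large level $i$, two paths that spell different versions of the same round enclose a cycle. Unroll this cycle to a bi-infinite periodic path $\Lambda$ in the first page $Y$ of a book. It never reads two consecutive rounds. So it shares fewer than $10\ell_j$ consecutive letters with any relator of level $j$, and by (O1) it shares only $O(\ell_i)$ letters with any relator. By Dehn's lemma it is embedded. Adding $\Lambda$ to the cells of $Y$, with rank $1$ and a large constant scale, therefore gives a small cancellation family. By Lemmas \ref{lem:convex} and \ref{lem:contract}, $\Lambda$ is a geodesic in $Y$ and is $\eta$-contracting, with $\eta$ independent of $i$.

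Let $D$ be the distance in $Y$ from $\Lambda$ to the lifts of the base vertex. As in \eqref{eq:depth}, $D$ is at least of order $i^3$, so it exceeds the period of $\Lambda$. Choose $p_1,\dots,p_n$ in this order on $\Lambda$, with consecutive distances between $D$ and $2D$, such that each $p_j$ is joined to a lift of the base vertex by a path $\gamma_j$ of length $D$. Then $p_j$ is a nearest point on $\Lambda$ for every vertex of $\gamma_j$.

We claim that distinct paths $\gamma_j,\gamma_k$ are more than $D/10$ apart in $Y$. Suppose that $x\in\gamma_j$ and $y\in\gamma_k$ satisfy $d(x,y)\leq D/10$. Then
\[ D\leq d(p_j,p_k)\leq2d(x,\Lambda)+D/5 ,\]
so $d(x,y)\leq d(x,\Lambda)/2$. Contraction gives $d(p_j,p_k)\leq\eta(D)$, which is less than $D$ for large $i$. This proves the claim.

Let $A_a$ be the copy of the segment $[p_1,p_n]$ in the $a$-th page. Let $B_j$ be the union of the $n$ copies of $\gamma_j$ and the bridges that join their ends. The book is convex by Lemma \ref{lem:convex}, the map $f$ is $2$-Lipschitz, and a path between different pages must cross a bridge. Hence $\delta=D/25$ works for large $i$.
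\end{proof}

\begin{proposition}\label{prop:lower}
We have $\sCop(G_n)\geq n$.
\end{proposition}

\begin{proof}
Against $n-1$ cops of speed $\sigma$, the robber chooses an integer speed $\psi\geq80C\sigma$. Given $\rho$, he takes subgraphs as in Lemma \ref{lem:grid} with $\delta\geq40(\rho+\sigma)$, and a ball containing all of them.

Call one of these subgraphs \emph{free} if all cops are at distance at least $\delta/2$ from it. Each cop spoils at most one $A_a$ and at most one $B_j$, so some $A_a$ and some $B_j$ are always free. The robber starts on a free $A_a$.

He plays in meta-stages of $\floor{\delta/20\sigma}$ stages. At the start of a meta-stage he stands on some $A_a$ that was free at most one meta-stage ago. He picks $A_{a'}$ and $B_j$ that are free now, runs along $A_a$ to $B_j$, and then along $B_j$ to $A_{a'}$. This path has length at most $2C\delta$, so he completes it in time. In two meta-stages a cop moves at most $\delta/10$. The robber therefore stays at distance at least $2\delta/5>\rho$ from all cops, and he never leaves the ball.
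\end{proof}

Propositions \ref{prop:fp}, \ref{prop:upper} and \ref{prop:lower} together give the main result.

\begin{theorem}\label{thm:main}
For every $n\geq2$, the group $G_n$ is torsion-free and finitely presented, and $n\leq\sCop(G_n)\leq3n+1$.
\end{theorem}

\section{Remaining questions}\label{sec:questions}

Theorem \ref{thm:main} shows that the strong cop number takes infinitely many values on finitely presented groups, but we have not determined the exact value for any $G_n$.

\begin{question}
Is every positive integer the strong cop number of a finitely presented group? In particular, does the value $2$ occur?
\end{question}

Our presentations encode a computation and are very large. It would be interesting to know whether examples also exist among more classical groups.

\begin{question}
Is there a linear group, or a finitely presented residually finite group, whose strong cop number is neither $1$ nor $\infty$?
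\end{question}

\end{document}
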